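\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\gt{\mathfrak{g}}
\newcommand\nt{\mathfrak{n}}
\newcommand\vt{\mathfrak{v}}
\newcommand\Kf{\mathbf{K}}
\newcommand\Vf{\mathbf{V}}
\newcommand\Hf{\mathbf{H}}
\newcommand\cC{\mathcal{C}}
\newcommand\cL{\mathcal{L}}
\newcommand\cS{\mathcal{S}}
\newcommand\cV{\mathcal{V}}
\newcommand\db{\bar\partial}
\newcommand\UY{\mathrm{UY}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Maximal estimates and $CR$ cohomology]{Maximal estimates and cohomology for $CR$ manifolds of finite type and arbitrary codimension}
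\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32W10. Secondary: 32V20, 32V35, 35H10, 22E27}
\keywords{Kohn Laplacian, maximal hypoellipticity, Levi form, homogeneous $CR$ manifold, Dolbeault cohomology}

\begin{document}
\begin{abstract}
We characterize, by a condition on the scalar Levi forms, the degrees in which the Kohn Laplacian of an abstract $CR$ manifold of finite type and arbitrary codimension is maximally hypoelliptic. No convexity is assumed, and the Levi forms are allowed to vanish. We deduce finiteness theorems for $CR$ cohomology and, for $\nt$-reductive homogeneous manifolds, isomorphisms with the Dolbeault cohomology of their canonical embeddings.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and preliminaries}
This paper extends the Hodge theory of the tangential Cauchy-Riemann complex to $CR$ manifolds of arbitrary codimension whose tangent spaces are generated only by brackets of higher length.

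The starting point is the work of Marini and Nacinovich \cite{MN}. They compare the $CR$ cohomology of an $\nt$-reductive compact homogeneous $CR$ manifold $M_0$ with the Dolbeault cohomology of its canonical embedding $M_-$. Like the finiteness theorems of \cite{HN96}, their results require \emph{$r$-pseudoconcavity}: the Levi form has at least $r$ negative eigenvalues in \emph{every} nonzero characteristic codirection. This assumption, like Kohn's condition $Y(q)$ \cite{Ko}, forces brackets of length two to span the tangent space. It therefore excludes many orbits in flag manifolds.

For \emph{functions}, Hill and Nacinovich \cite{HN00} removed this restriction by introducing essential pseudoconcavity (see also \cite{AHNP}). Maximal estimates for functions had been studied by Nourrigat and Maire \cite{No,HeNo,Ma}, and we claim no novelty in that degree. For \emph{forms}, maximal estimates on pseudoconvex hypersurfaces are governed by the comparability of the Levi eigenvalues \cite{De,GR,BM}. Without pseudoconvexity, Harrington and Raich \cite{HR} found a necessary condition for the $\db$-Neumann problem and left its sufficiency open. Sufficient conditions on hypersurfaces are given in \cite{Co}.

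Let $M$ be a smooth abstract $CR$ manifold of finite type, of $CR$ dimension $n$ and any codimension. We prove (Theorem~\ref{main}) that its Kohn Laplacian is maximally hypoelliptic on $(0,q)$-forms \emph{if and only if} the following holds locally uniformly:
\begin{quote}
\emph{each nonzero scalar Levi form has $q+1$ negative eigenvalues, or $n-q+1$ positive eigenvalues, of size comparable to its norm.}
\end{quote}
Nothing is required of the higher brackets except that they span. For compact $M$ we obtain a Hodge decomposition and finite dimensional cohomology in degree $q$.

On a homogeneous manifold the comparability is automatic. Suppose that $M_0$ is $\nt$-reductive and of finite type, and that its \emph{nonzero} Levi forms have at least $r$ negative eigenvalues. We show that restriction is an isomorphism
\begin{equation*}
H^q(M_-,E)\xrightarrow{\;\sim\;}H^q(M_0,E)
\end{equation*}
for $q<r$ and every holomorphic vector bundle $E$. For homogeneous $E$, and hence for the groups $H^{p,q}$, this holds in every degree in which the condition above is satisfied. Neither the horocyclic nilradical condition of \cite{MN} nor an exhaustion function is needed. Unlike \cite{MN}, we treat only locally free coefficients.

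The theorem of Androulidakis, Mohsen and Yuncken \cite{AMY} reduces maximal hypoellipticity to the absence of harmonic forms in certain representations of nilpotent groups. Our main task is to prove this absence. We use an induction on representations in the spirit of Helffer and Nourrigat \cite{HeNo}, a holomorphic deformation by characters, and Laufer's idea \cite{La} of letting a coordinate function act on a finite dimensional cohomology group.

The sections are arranged in the following way. The condition on the Levi forms is introduced in \S\ref{s2}. In \S\ref{s3} we collect the tools on nilpotent groups, and in \S\ref{s4} we prove the vanishing theorem for their representations. Maximal estimates are characterized in \S\ref{s5}. In \S\ref{s6} we turn to homogeneous manifolds, ending with a family of minimal orbits of arbitrarily high type for which the bound $q<r$ is sharp.

\section{$CR$ manifolds and the uniform condition $Y(q)$}\label{s2}
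\subsection{The Kohn Laplacian}
Let $M$ be a smooth $CR$ manifold of $CR$ dimension $n\geq1$. Thus $T^{1,0}M\subset\C TM$ is a formally integrable subbundle of rank $n$ which meets its conjugate $T^{0,1}M$ only in the zero section. Let $HM$ be the real part of their sum, and $H^0M\subset T^*M$ its annihilator. We say that $M$ has \emph{finite type} if the sections of $HM$ and their iterated brackets span $TM$.

Let $E$ be a $CR$ vector bundle, that is, a complex bundle with a flat partial connection along $T^{0,1}M$. We write $H^q(M,E)$ for the cohomology of $\db_M$ on smooth $E$-valued $(0,q)$-forms. Fix Hermitian metrics and a smooth density, and set $D=\db_M+\db_M^*$ and $\square=D^2$. Take local orthonormal frames of $E$ and of $T^{1,0}M$, the latter denoted by $Z_1,\hdots,Z_n$. Then
\begin{equation}\label{dirac}
D={\sum}_{j=1}^n(e_j\bar Z_j-e_j^*Z_j)+\text{terms of order zero},
\end{equation}
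where $e_j$ is exterior multiplication by the $j$-th basis vector on $\Lambda=\bigoplus_q\Lambda^q\C^n$.

\subsection{Definition of $\UY(q)$}
The scalar Levi form at $\xi\in H^0M$ has the Hermitian matrix $\cL_\xi=\big(i\xi([Z_j,\bar Z_l])\big)_{j,l}$. For a Hermitian $n\times n$ matrix $h$, let $\lambda_1(h)\leq\cdots\leq\lambda_n(h)$ be its eigenvalues and $|h|$ its operator norm. For $\epsilon>0$ we consider the closed cones
\begin{equation*}
\cC^-_q(\epsilon)=\{h\mid\lambda_{q+1}(h)\leq-\epsilon|h|\},\qquad
\cC^+_q(\epsilon)=\{h\mid\lambda_{q}(h)\geq\epsilon|h|\},
\end{equation*}
with $\cC_n^-(\epsilon)=\cC_0^+(\epsilon)=\{0\}$. They meet only at $0$, and $-\cC^+_q(\epsilon)=\cC^-_{n-q}(\epsilon)$. Their union is denoted by $\cC_q(\epsilon)$.

\begin{defn}
We say that $M$ satisfies $\UY(q)$ if every point has a neighborhood $U$ for which there is $\epsilon>0$ with $\cL_\xi\in\cC_q(\epsilon)$ for all $\xi\in H^0U$.
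\end{defn}

By the min-max principle, this does not depend on the metric.

\begin{rmk}\label{homog}
Suppose that $\xi\mapsto\cL_\xi$ has constant rank, as it does on a homogeneous manifold. Then the Levi forms of norm one form a bundle with compact fibers. Hence $\UY(q)$ just means that each nonzero Levi form has at least $q+1$ negative or at least $n-q+1$ positive eigenvalues. In particular, if all nonzero Levi forms have at least $r$ negative eigenvalues, $\UY(q)$ holds for $q<r$ and for $q>n-r$.
\end{rmk}

\section{Some remarks on nilpotent $CR$ groups}\label{s3}
A \emph{nilpotent $CR$ group} of $CR$ dimension $n$ will be a simply connected Lie group $G$ with the following data. Its Lie algebra $\gt=\gt_1\oplus\cdots\oplus\gt_s$ is graded and generated by $\gt_1$, and $\C\otimes\gt_1$ has a basis $Z_1,\hdots,Z_n,\bar Z_1,\hdots,\bar Z_n$ with $[Z_j,Z_l]=0$. We allow unitary changes of the $Z_j$. Elements of $\gt$ are regarded as left invariant vector fields. The dilation $\delta_t$ multiplies $\gt_j^*$ by $t^j$.

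\subsection{Representations}
Let $\cS_\pi$ be the space of smooth vectors of a unitary representation $\pi$, and let $\pi_\ell$ be the irreducible representation attached to the coadjoint orbit of $\ell\in\gt^*$. We use the following facts on simply connected nilpotent groups and their connected subgroups (see \cite{CG}, and \cite{CG2} for the last one).
\begin{enumerate}
\item[(K1)] If $\pi$ is irreducible, then $\pi(f)$ is compact for $f\in L^1(G)$. Using an approximate identity, it follows that a bounded set of vectors is relatively compact if each $\pi(X)$, $X\in\gt$, is bounded on it.
\item[(K2)] If $G'\subset G$ has codimension one, an irreducible representation of $G$ either is irreducible on $G'$ or is induced from an irreducible representation of $G'$.
\item[(K3)] If $G'$ is normal and $\pi=\Ind_{G'}^G\sigma$ is irreducible, a polynomial cross section identifies $\cS_\pi$ with the $\cS_\sigma$-valued Schwartz functions on $G'\backslash G$. The orbit of $\sigma$ consists of restrictions of points of the orbit of $\pi$.
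\item[(K4)] The restriction of $\pi_\ell$ to $G'$ is a direct integral, with multiplicities, of the representations attached to $\ell'|_{\gt'}$ for $\ell'\in G\cdot\ell$. Its measure class is the image of the Lebesgue class of the orbit.
\end{enumerate}

\begin{thm}[{\cite{HeNo,He}}]\label{cone}
Let $\gt$ be a graded nilpotent Lie algebra, and let $\Gamma\subset\gt^*$ be closed and invariant under dilations and the coadjoint action. Let $R$ be a square matrix over the enveloping algebra, homogeneous of degree $\nu>0$. Assume that $\pi_\ell(R)$ is injective on smooth vectors for all $\ell\in\Gamma\setminus\{0\}$. Then, for each $A$ homogeneous of degree $\nu$, there is $C$ such that
\begin{equation*}
\|\pi_\ell(A)u\|\leq C\|\pi_\ell(R)u\|\quad\text{for all $\ell\in\Gamma$ and all smooth $u$.}
\end{equation*}
\end{thm}

Matrices cause no further difficulty here. Hebisch constructs a scalar regular kernel $P$ of order $\nu$ with $\pi_\ell(P)$ zero on $\Gamma$ and injective off $\Gamma$. The positive matrix $R^*R+P^*P\cdot\mathrm{I}$ is then injective in all nontrivial irreducible representations. It is inverted, in the algebra of homogeneous kernels, by the scalar theorem of \cite{CGGP} and Gaussian elimination.

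For any unitary representation $\pi$ of a nilpotent $CR$ group we define, on $\cS_\pi\otimes\Lambda$,
\begin{equation*}
d_\pi={\sum}_je_j\pi(\bar Z_j),\quad d_\pi^*=-{\sum}_je_j^*\pi(Z_j),\quad D_\pi=d_\pi+d_\pi^*,\quad\square_\pi=D_\pi^2.
\end{equation*}
We have $d_\pi^2=0$, because the $\bar Z_j$ commute.

\begin{lem}\label{esa}
All powers of $D_\pi$ are essentially self-adjoint on $\cS_\pi\otimes\Lambda$.
\end{lem}
\begin{proof}
On $G$, the system $\partial_t-iD$ is left invariant and symmetric hyperbolic. By finite propagation speed, it is solved by convolution with compactly supported matrix distributions. Applying $\pi$ to them gives a one-parameter group on $\cS_\pi\otimes\Lambda$ with generator $iD_\pi$. This group is isometric, because $D_\pi$ is symmetric. Now \cite[Lemma 2.1]{Ch} applies.
\end{proof}

Let $\Hf^q(\pi)$ be the kernel, in degree $q$, of the closure of $D_\pi$. It is the orthogonal complement of the mutually orthogonal spaces $d_\pi(\cS_\pi\otimes\Lambda^{q-1})$ and $d^*_\pi(\cS_\pi\otimes\Lambda^{q+1})$. The construction of $\exp(itD_\pi)$ shows that $\Hf^q$ commutes with direct integrals.

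\subsection{The Levi matrix along an orbit}
For $\ell\in\gt^*$ we define a polynomial map $L=L_\ell$ from $G$ to the Hermitian matrices by
\begin{equation*}
L_{jl}(g)=i\,\ell\big(\Ad(g)[Z_j,\bar Z_l]\big).
\end{equation*}
It vanishes identically if and only if $\ell$ vanishes on $[\gt,\gt]$. The Jacobi identity gives
\begin{equation}\label{jacobi}
Z_aL_{jl}=Z_jL_{al},\qquad\bar Z_aL_{jl}=\bar Z_lL_{ja}.
\end{equation}

\begin{lem}\label{onecone}
If $L(G)\subset\cC_q(\epsilon)$, then $L(G)\subset\cC^-_q(\epsilon)$ or $L(G)\subset\cC^+_q(\epsilon)$.
\end{lem}
\begin{proof}
We may assume $0<q<n$ and $L\not\equiv0$. Then all nonzero elements of $\cC_q(\epsilon)$ have rank at least two. It suffices to show that $\{L\neq0\}$ is connected.

Otherwise the algebraic set $\{L=0\}$ contains a piece of analytic hypersurface $\{\rho=0\}$, with $d\rho\neq0$. Locally $L=\rho^kL^0$, where $k\geq1$ and $L^0$ is analytic and not identically zero on the hypersurface. As $\gt_1$ generates $\gt$, it cannot be tangent to an open part of the hypersurface. So there is a point with $\rho=0$ at which $L^0$ and $(Z_1\rho,\hdots,Z_n\rho)$ are both nonzero. There \eqref{jacobi} gives $(Z_a\rho)L^0_{jl}=(Z_j\rho)L^0_{al}$, so that $L^0$ has rank one. Approaching this point from $\{\rho>0\}$, we also find $L^0\in\cC_q(\epsilon)$, a contradiction.
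\end{proof}

Let $z:G\to\C$ be the homomorphism with $Z_1z=1$ which is annihilated by $Z_2,\hdots,Z_n$ and by all $\bar Z_j$. We use the same letter for its differential.

\begin{lem}\label{unique}
Let $L'=(L_{jl})_{j,l\geq2}$. If $|L|\leq C|L'|$ on $G$ and $L'=0$ on $\{z=0\}$, then $L\equiv0$.
\end{lem}
\begin{proof}
Let $I$ be the ideal of polynomials generated by $z$ and $\bar z$. Suppose that the entries of $L'$ lie in $I^k$, with $k\geq1$. By the inequality, so do those of $L$. For $j\geq2$ the fields $Z_j,\bar Z_j$ preserve $I^k$. By \eqref{jacobi}, the entries of $Z_1L'$ and $\bar Z_1L'$ therefore lie in $I^k$. The maps $I^k/I^{k+1}\to I^{k-1}/I^k$ induced by $Z_1,\bar Z_1$ are $\partial_z,\partial_{\bar z}$. Hence the entries of $L'$ lie in $I^{k+1}$. By recurrence $L'\equiv0$, and so $L\equiv0$.
\end{proof}

\subsection{Holomorphic families of complexes}
We shall use twice the following form of analytic Fredholm theory.

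\begin{lem}\label{fred}
Let $d_\zeta=d+A(\zeta)$ be complexes of closed densely defined operators on Hilbert spaces, with $A(\zeta)$ bounded and holomorphic in $\zeta\in\Omega\subset\C^N$. Assume that their Laplacians have compact resolvent in degree $q$, and let $h(\zeta)$ be the dimension of the cohomology in that degree. If $h$ is constant on a totally real $N$-dimensional submanifold through $\zeta_0$, then $h$ is constant near $\zeta_0$.
\end{lem}
\begin{proof}
The domains do not depend on $\zeta$. With the graph norms, $a_\zeta=d_\zeta^{q-1}$ and $b_\zeta=d^q_\zeta$ are holomorphic families of bounded operators with closed ranges. Let $F=(\ker a_{\zeta_0})^\perp$, and let $P$ be the orthogonal projection onto the range of $b_{\zeta_0}$. Near $\zeta_0$, the map $a_\zeta|_F$ is injective with closed range and $Pb_\zeta$ is onto the range of $P$. Thus
\begin{equation*}
Q_\zeta=\ker(Pb_\zeta)/a_\zeta(F)
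\end{equation*}
is a holomorphic vector bundle of rank $h(\zeta_0)$. The cohomology is a subquotient of $Q_\zeta$. It has dimension $h(\zeta_0)$ exactly when the map into $Q_\zeta$ induced by $a_\zeta$ and the map out of $Q_\zeta$ induced by $b_\zeta$ both vanish. These maps are holomorphic and vanish on the submanifold, hence near $\zeta_0$.
\end{proof}

\section{Representations without harmonic forms}\label{s4}

\begin{thm}\label{vanish}
Let $G$ be a nilpotent $CR$ group and $\ell\in\gt^*\setminus\{0\}$. If $L_\ell(G)\subset\cC_q(\epsilon)$ for some $\epsilon>0$, then $\Hf^q(\pi_\ell)=0$.
\end{thm}

\begin{proof}
There is a unitary map of $\Lambda$ which sends $\Lambda^q$ to $\Lambda^{n-q}$ and exchanges $e_j$ with $e_j^*$. Up to sign, it transforms $D_\pi$ into the operator of the conjugate $CR$ structure, whose Levi matrix is minus the transpose of $L$. By Lemma~\ref{onecone}, it is therefore enough to treat the case
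\begin{equation}\label{neg}
L_\ell(G)\subset\cC_q^-(\epsilon).
\end{equation}
Write $\pi=\pi_\ell$. Let $\mathcal O$ be the $G$-orbit of $\ell|_{[\gt,\gt]}$ in $[\gt,\gt]^*$, and $m$ its dimension. We argue by induction on $n$ and, for fixed $n$, on $m$.

\smallskip\noindent\textsc{Step 0: the case $m=0$.}
Here $\ell$ vanishes on $\gt_j$ for $j\geq3$, and $L$ is constant. If $L=0$, then $\pi$ is a nontrivial character and $\square_\pi=\sum|\ell(Z_j)|^2>0$. Otherwise, we diagonalize $L$ and set $B_j=\pi(\bar Z_j)$. Then $[B_j,B_l^*]=\lambda_j\delta_{jl}$. On the component with multi-index $J$, the operator $\square_\pi$ equals
\begin{equation}\label{osc}
{\sum}_{j\in J}B_jB_j^*+{\sum}_{j\notin J}B_j^*B_j.
\end{equation}
If $|J|=q$, some $j\leq q+1$ is not in $J$. For this index $B_j^*B_j\geq-\lambda_{q+1}>0$, and the claim follows.

From now on $m>0$. Then $L\not\equiv0$, and so $q<n$. We assume $\Hf^q(\pi)\neq0$ and seek a contradiction.

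\smallskip\noindent\textsc{Step 1: an estimate with remainder.}
The set
\begin{equation*}
S=\{(\delta_ta,t)\mid a\in\mathcal O,\ t>0\}\subset[\gt,\gt]^*\times\R
\end{equation*}
is semialgebraic of dimension $m+1$. Hence $S_0=\{a\mid(a,0)\in\overline S\}$ has dimension at most $m$. It is invariant under $G$ and under dilations, and the Levi matrices of its points lie in the closed cone $\cC_q^-(\epsilon)$. For $a\in S_0\setminus\{0\}$, the nonzero component of $a$ of highest degree is constant on $G\cdot a$. The orbits $\delta_t(G\cdot a)$ are thus pairwise disjoint, and $\dim G\cdot a<m$. So the inductive assumption applies to all nonzero points of $\gt_1^*\times S_0$.

We add to $\gt$ a central element $T$ of degree one, and take
\begin{equation*}
\Gamma=\gt_1^*\times\overline S,\qquad R=(\square-T^2)^k\quad\text{on $\Lambda^q$}.
\end{equation*}
At a point $(\ell',t)\neq0$ of $\Gamma$, the operator $R$ is represented by $(\square_{\pi_{\ell'}}+t^2)^k$. This is injective on smooth vectors: trivially if $t>0$, and by induction if $t=0$. Let $A$ be an element of the enveloping algebra of $\gt$, homogeneous of degree $j\leq2k$. Theorem~\ref{cone}, applied to $AT^{2k-j}$ at $t=1$, gives
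\begin{equation}\label{rem}
\|\pi'(A)u\|\leq C_{A,k}\|(\square_{\pi'}+1)^ku\|,\qquad u\in\cS_\pi\otimes\Lambda^q,
\end{equation}
uniformly for all twists $\pi'$ of $\pi$ by unitary characters.

By \eqref{rem}, Lemma~\ref{esa} and (K1), each $\square_{\pi'}$ has compact resolvent in degree $q$, and the common domain of its powers is $\cS_\pi\otimes\Lambda^q$. Its Green operator thus preserves smooth vectors. It follows that $\Hf^q(\pi')$ is finite dimensional, consists of smooth vectors, and is isomorphic to the $q$-th cohomology of $(\cS_\pi\otimes\Lambda,d_{\pi'})$.

\smallskip\noindent\textsc{Step 2: deformation by characters.}
Let $j$ be the largest index with $\ell|_{\gt_j}\neq0$. Since $m>0$, we have $j\geq3$. On $\gt_j\oplus\cdots\oplus\gt_s$ the representation $\pi$ is the scalar $i\ell$. Choose $Y\in\gt_{j-1}$ such that $\ell([Y,\cdot\,])$ is nonzero on $\gt_1$. After scaling $Y$ and making a unitary change of the $Z_a$, we have
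\begin{equation}\label{weyl}
\pi([Y,X])=i\re z(X),\qquad X\in\gt.
\end{equation}
For $\zeta\in\C$ let $\pi^\zeta=\pi\otimes\exp(\zeta\bar z-\bar\zeta z)$. This is unitary, and
\begin{equation*}
d_{\pi^\zeta}=d_\pi+\zeta e_1
\end{equation*}
is holomorphic in $\zeta$. By \eqref{weyl}, conjugation by $\pi(\exp 2tY)$ transforms $\pi^\zeta$ into $\pi^{\zeta+it}$ for real $t$. Lemma~\ref{fred} shows that $\dim\Hf^q(\pi^\zeta)$ is locally constant. Hence
\begin{equation}\label{persist}
\Hf^q(\pi^\zeta)\neq0\quad\text{for all }\zeta\in\C.
\end{equation}

\smallskip\noindent\textsc{Step 3: $\pi$ is induced from $\{z=0\}$.}
Set $G'=\{\im z=0\}$ and $G''=\{z=0\}$. Suppose that $\pi$ is irreducible on $G'$. By \eqref{persist} there are unit vectors $u_t\in\Hf^q(\pi^t)$, $t\in\R$. By \eqref{rem}, $\pi^t(X)u_t$ is bounded in $t$ for each $X\in\gt$. Since $\pi^t=\pi$ on $G'$, the set $\{u_t\}$ is relatively compact by (K1). Now take $X$ with $\im z(X)=1$, so that $\pi^t(X)=\pi(X)-2it$. For smooth $w$ we get
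\begin{equation*}
2|t|\,|(u_t|w)|\leq C\|w\|+\|\pi(X)w\|.
\end{equation*}
Thus $u_t\to0$ weakly as $t\to\infty$, which contradicts compactness.

By (K2), $\pi=\Ind_{G'}^G\tau$ with $\tau$ irreducible. Formula \eqref{weyl} holds also for $\tau$ and $X\in\gt'$. Therefore $\tau(\exp Y)$ commutes with $\tau(G'')$ without being a scalar, and $\tau$ is reducible on $G''$. A second use of (K2) gives
\begin{equation*}
\pi=\Ind_{G''}^G\sigma,\quad\text{with $\sigma$ irreducible.}
\end{equation*}

\smallskip\noindent\textsc{Step 4: a residue.}
We realize $\pi$ by right translations on functions with $f(kg)=\sigma(k)f(g)$ for $k\in G''$. The Lebesgue measure on $G''\backslash G=\C$ is normalized to give the unit disc mass one. By (K3), multiplication by $z$ preserves $\cS_\pi$. It commutes with $d_\pi$, and so acts on the $q$-th cohomology. This space is finite dimensional and nonzero, hence contains an eigenvector. We obtain
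\begin{equation}\label{eigen}
(z-z_0)u=d_\pi v,\qquad 0\neq u\in\Hf^q(\pi),\quad v\in\cS_\pi\otimes\Lambda^{q-1}.
\end{equation}
For $q=0$ the right hand side is zero, which is absurd. So $0<q<n$. By a left translation, which replaces $\sigma$ with a conjugate, we may take $z_0=0$.

The fields $Z_j,\bar Z_j$ with $j\geq2$ generate a nilpotent $CR$ group $G^\flat\subset G''$ of $CR$ dimension $n-1$. Let $\sigma^\flat=\sigma|_{G^\flat}$ and $d'=\sum_{j\geq2}e_j\pi(\bar Z_j)$. Write $u=u'+e_1u''$ and $v=v'+e_1v''$, where the primed forms do not contain the first basis vector. From \eqref{eigen} and $d_\pi^*u=0$ we get
\begin{equation*}
d'v'=zu',\qquad d'^*u''=0.
\end{equation*}
Let $a$ and $b$ be the values of $v'$ and $u''$ at the identity. Evaluation there is $G''$-equivariant, so $d_{\sigma^\flat}a=0$ and $d^*_{\sigma^\flat}b=0$.

For $\eta>0$, the function $\bar z/(|z|^2+\eta^2)$ is a multiplier of $\cS_\pi$, and
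\begin{equation*}
d_\pi\Big(\frac{\bar z\,v}{|z|^2+\eta^2}\Big)=\frac{|z|^2}{|z|^2+\eta^2}\,u+\frac{\eta^2}{(|z|^2+\eta^2)^2}\,e_1v'.
\end{equation*}
The left hand side is orthogonal to $u$. The last coefficient tends to the Dirac measure at $0$ as $\eta\to0$. Taking the scalar product with $u$, we find in the limit
\begin{equation*}
(a|b)=-\|u\|^2\neq0.
\end{equation*}
Since $a$ is closed and $b$ is coclosed, $(a|b)$ equals the scalar product of their harmonic parts. Hence $\Hf^{q-1}(\sigma^\flat)\neq0$.

\smallskip\noindent\textsc{Step 5: conclusion.}
By (K3), after moving $\ell$ in its orbit, $\sigma$ is attached to $\ell|_{\gt''}$. By (K4), $\sigma^\flat$ is a direct integral of the representations attached to $\ell\circ\Ad(g)|_{\gt^\flat}$, $g\in G''$. Their Levi matrices take values in $L'(G'')$, where $L'=(L_{jl})_{j,l\geq2}$. The interlacing of eigenvalues and \eqref{neg} give, on all of $G$,
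\begin{equation}\label{inter}
\lambda_q(L')\leq\lambda_{q+1}(L)\leq-\epsilon|L|\leq-\epsilon|L'|.
\end{equation}
Thus $L'$ takes values in the cone $\cC^-_{q-1}(\epsilon)$ of matrices of size $n-1$. By induction on $n$, only the trivial representation can contribute to $\Hf^{q-1}(\sigma^\flat)$.

So $\ell\circ\Ad(g)$ vanishes on $\gt^\flat$ for $g$ in a subset of $G''$ of positive measure. Being polynomial in $g$, it does so for all $g\in G''$. Hence $L'=0$ on $\{z=0\}$. By \eqref{inter} we also have $|L|\leq\epsilon^{-1}|L'|$. Lemma~\ref{unique} yields $L\equiv0$, contrary to $m>0$.
\end{proof}

\section{Maximal estimates in general}\label{s5}
\subsection{Osculating groups}
Let $M$ have finite type. Let $\mathcal F^j$ be the module of vector fields generated by the brackets of length at most $j$ of sections of $HM$. The osculating Lie algebra at $p$ is
\begin{equation*}
\gt(p)={\bigoplus}_j\,\mathcal F^j/(\mathcal F^{j-1}+I_p\mathcal F^j),
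\end{equation*}
where $I_p$ is the ideal of functions vanishing at $p$. It is generated by $\gt_1(p)=H_pM$. By formal integrability, $[Z_j,Z_l]=0$ in $\C\otimes\gt(p)$. So $\gt(p)$ is the Lie algebra of a nilpotent $CR$ group.

The \emph{Helffer-Nourrigat cone} $\Gamma_p$ consists of those $\ell\in\gt(p)^*$ for which there are $p_\nu\to p$, $\xi_\nu\in T^*_{p_\nu}M$ and $t_\nu\to0^+$ with
\begin{equation}\label{hn}
\ell([X])=\lim t_\nu^j\,\xi_\nu(X)\quad\text{for all $j$ and all $X\in\mathcal F^j$.}
\end{equation}
Here $[X]$ is the class of $X$ in $\gt_j(p)$. The cone is invariant under the coadjoint action and under $\ell\mapsto-\ell$ \cite[\S1.4]{AMY}.

Let $\tilde H^s$ be the local Sobolev spaces in which sections of $HM$ have order one. They are defined for real $s$ by interpolation and duality. An operator $P$ of order $k$ in this sense is \emph{maximally hypoelliptic} if $Pu\in\tilde H^s$ implies $u\in\tilde H^{s+k}$, for all distributions $u$ and all $s$.

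\begin{thm}[{\cite[Theorem A]{AMY}}]\label{amy}
An operator $P$ on sections of a vector bundle is maximally hypoelliptic if and only if, for all $p$ and all $\ell\in\Gamma_p\setminus\{0\}$, the image under $\pi_\ell$ of its principal part, with coefficients frozen at $p$, is injective on smooth vectors.\qed
\end{thm}

\subsection{The characterization}
\begin{thm}\label{main}
Let $M$ be a smooth abstract $CR$ manifold of finite type, of $CR$ dimension $n$ and arbitrary codimension. Let $E$ be a $CR$ vector bundle of positive rank, and $0\leq q\leq n$. The following are equivalent:
\begin{enumerate}
\item[$(i)$] $M$ satisfies $\UY(q)$;
\item[$(ii)$] $\square$ is maximally hypoelliptic on $E$-valued $(0,q)$-forms;
\item[$(iii)$] each point has a neighborhood $U$ such that, for some $C$ and all smooth $E$-valued $(0,q)$-forms $u$ with compact support in $U$,
\begin{equation}\label{max}
{\sum}_j\big(\|Z_ju\|^2+\|\bar Z_ju\|^2\big)\leq C\big(\|\db_Mu\|^2+\|\db_M^*u\|^2+\|u\|^2\big).
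\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
$(i)\Rightarrow(ii)$. Let $\ell\in\Gamma_p$ be given by \eqref{hn}. The restriction of $\xi_\nu$ to $HM$ is $O(t_\nu^{-1})$. Hence $\xi_\nu=\xi_\nu^0+O(t_\nu^{-1})$ with $\xi_\nu^0\in H^0M$. The value of $L_\ell$ at the identity is therefore $\lim t_\nu^2\cL_{\xi^0_\nu}$, which lies in $\cC_q(\epsilon)$. Since $\Gamma_p$ is invariant under the coadjoint action, all values of $L_\ell$ lie in $\cC_q(\epsilon)$. By \eqref{dirac}, the principal part of $\square$ is represented by $\square_{\pi_\ell}\otimes\mathrm{I}_E$. Theorems~\ref{vanish} and~\ref{amy} give $(ii)$.

$(ii)\Rightarrow(iii)$. For forms supported in a fixed compact set, the closed graph theorem gives $\|u\|_{\tilde H^1}\leq C(\|D^2u\|_{\tilde H^{-1}}+\|u\|)$. It remains to note that $D:L^2\to\tilde H^{-1}$ is continuous.

$(iii)\Rightarrow(i)$. This is the classical localization argument (cf.\ \cite{GR,HR}). Fix $p\in U$ and $\xi\in H^0_pM$. A constant unitary change of frame does not affect \eqref{max}, so we may assume that $\cL_\xi$ is diagonal, with entries $\lambda_1\leq\cdots\leq\lambda_n$. In coordinates $y$ centered at $p$, we apply \eqref{max} to the form whose only nonzero coefficient is $e^{it^2\xi(y)}f(ty)$, with multi-index $\{1,\hdots,q\}$ and $f\in C_0^\infty$.

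Remove the exponential and pass to the variable $w=ty$. As $\xi$ is characteristic, $t^{-1}\bar Z_j$ converges for $t\to\infty$ to an operator $B_j$ which is linear in $w$ and $\partial_w$, and $t^{-1}Z_j$ converges to $-B_j^*$. We have $[B_j,B_l]=0$ and $[B_j,B_l^*]=\lambda_j\delta_{jl}$. In the limit,
\begin{equation*}
|\cL_\xi|\,\|f\|^2\leq\sum_j\big(\|B_jf\|^2+\|B_j^*f\|^2\big)\leq C\Big(\sum_{j\leq q}\|B_j^*f\|^2+\sum_{j>q}\|B_jf\|^2\Big).
\end{equation*}
This extends to Schwartz functions $f$. The $B_j,B_j^*$ are linearly independent, so a metaplectic transformation makes the $B_j$ act in separate variables. Then $B_j$ is a multiple of an annihilation operator if $\lambda_j>0$, of a creation operator if $\lambda_j<0$, and is multiplication by a complex variable if $\lambda_j=0$. Taking the infimum over $\|f\|=1$, we get
\begin{equation*}
|\cL_\xi|\leq C\Big({\sum}_{j\leq q}\max(\lambda_j,0)+{\sum}_{j>q}\max(-\lambda_j,0)\Big).
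\end{equation*}
Thus $\cL_\xi\in\cC_q(\epsilon)$ with $\epsilon=1/(nC)$.
\end{proof}

If brackets of length at most $s$ span $TM$, then \eqref{max} implies a subelliptic estimate with gain $1/s$, by \cite{RS}.

\begin{cor}\label{hodge}
Let $M$ be compact, of finite type, and satisfy $\UY(q)$. Then $\square$ is essentially self-adjoint with compact resolvent in degree $q$. The group $H^q(M,E)$ is finite dimensional and isomorphic to $\ker\square$, and $H^{q+1}(M,E)$ is Hausdorff.
\end{cor}
\begin{proof}
By $(ii)$, an $L^2$ solution of $(\square+1)u=0$ is smooth, hence zero. So $\square$ is essentially self-adjoint. Its domain is $\tilde H^2$, which embeds compactly in $L^2$. The harmonic projection $P$ and the Green operator $N$ are continuous on smooth forms, and
\begin{equation}\label{hdec}
u=Pu+\db_M\db_M^*Nu+\db_M^*\db_MNu.
\end{equation}
The last summand equals $N\db_M^*\db_Mu$, as one sees by applying $\square$ to it. It vanishes for closed $u$, which identifies $H^q$. It also depends continuously on $\db_Mu$, which shows that the exact $(q+1)$-forms are a closed subspace.
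\end{proof}

\section{Comparison of Dolbeault and $CR$ cohomologies}\label{s6}
\subsection{A double fibration}
Let $M_0=\Kf_0/\Vf_0$ be an $\nt$-reductive homogeneous $CR$ manifold of a compact group $\Kf_0$. We recall its structure from \cite{AMN,MN}. The complexification $\Kf$ of $\Kf_0$ has an algebraic subgroup $\Vf=\Vf_r\ltimes\Vf_n$, where $\Vf_r$ is the complexification of $\Vf_0$ and $\Vf_n$ is unipotent. The \emph{canonical embedding} $M_0\hookrightarrow M_-=\Kf/\Vf$ is generic. At the base point $p_0$, the space $T^{0,1}M_0$ is identified with the Lie algebra $\vt_n$ of $\Vf_n$.

Consider the fibrations
\begin{equation*}
M_-\xleftarrow{\;\;\alpha\;\;}W=\Kf/\Vf_0\xrightarrow{\;\;\beta\;\;}B=\Kf/\Kf_0.
\end{equation*}
Both $B$ and the fiber $\Vf/\Vf_0$ of $\alpha$ are diffeomorphic to Euclidean spaces. The map $\alpha$ identifies the fibers of $\beta$ with the translates $gM_0$. We use this diagram as in the theory of double fibration transforms \cite{Bu,BEG}.

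Let $E$ be a holomorphic vector bundle on $M_-$. The involutive bundle $\cV=d\alpha^{-1}(T^{0,1}M_-)\subset\C TW$ defines a complex
\begin{equation*}
\mathcal A^\bullet=C^\infty(W,\Lambda^\bullet\cV^*\otimes\alpha^*E).
\end{equation*}
Locally it is the product of the Dolbeault complex of $M_-$ and the de Rham complex of the fiber. It thus comes from a fine resolution of $\alpha^{-1}\mathcal O(E)$. As the fibers of $\alpha$ are contractible, pull-back gives
\begin{equation}\label{pull}
H^q(M_-,E)\simeq H^q(\mathcal A^\bullet).
\end{equation}
Under \eqref{pull}, restriction to $M_0$ becomes restriction to a fiber of $\beta$.

\subsection{Comparison of cohomologies I}
\begin{thm}\label{comp1}
Let $M_0$ be $\nt$-reductive and of finite type. Assume that its nonzero scalar Levi forms have at least $r$ negative eigenvalues. Then, for every holomorphic vector bundle $E$ on $M_-$ and every $q<r$, restriction $H^q(M_-,E)\to H^q(M_0,E)$ is an isomorphism of finite dimensional spaces.
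\end{thm}
\begin{proof}
For $g\in\Kf$ let $E_g=(g^*E)|_{M_0}$. By Remark~\ref{homog}, Corollary~\ref{hodge} applies to $E_g$ in all degrees $j<r$. We first show that $h^j(g)=\dim H^j(M_0,E_g)$ is locally constant.

Fix $g_0$. Choose finitely many local holomorphic frames $\tau_i$ of $E$ and a partition of unity $\psi_i$ on $M_0$, with $\tau_i$ defined near $g_0(\operatorname{supp}\psi_i)$. For $g$ near $g_0$, the maps
\begin{equation*}
{\sum}_i\psi_i(x)\,\tau_i(gx)\,\tau_i(g_0x)^{-1},\qquad x\in M_0,
\end{equation*}
identify $E_{g_0}$ with $E_g$ as smooth bundles. The operator $\db_{M_0}$ of $E_g$ becomes that of $E_{g_0}$ plus a term of order zero which is holomorphic in $g$. Since $\Kf_0$ acts on $M_0$ by $CR$ automorphisms, $h^j$ is constant on $g_0\Kf_0$. This submanifold is totally real of maximal dimension, so $h^j$ is constant near $g_0$ by Lemma~\ref{fred}.

In degrees $j<r$, the Laplacians of the fibers of $\beta$ form a smooth family of operators $\tilde H^{s+2}\to\tilde H^s$ for each $s$, with kernels of constant dimension. Their harmonic projections and Green operators are, locally on $B$, integrals of the resolvent over a fixed contour. They therefore depend smoothly on the point of $B$. In particular, the harmonic spaces form smooth vector bundles $\mathcal H^j$ on $B$.

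The intersection $\cV\cap\ker d\beta$ is the bundle $T^{0,1}$ of the fibers of $\beta$. Because $M_0$ is generic, $d\beta$ maps $\cV$ onto $\C TB$. We filter $\mathcal A^\bullet$ by the powers of the ideal generated by the $1$-forms pulled back from $B$. In the resulting spectral sequence, $d_0$ is, up to sign, the tangential operator of the fibers. By \eqref{hdec} with parameters,
\begin{equation*}
E_1^{i,j}=\Omega^i(B,\mathcal H^j)\quad\text{for }j<r.
\end{equation*}
The differential $d_1$ satisfies the Leibniz rule and $d_1^2=0$, so it is given by a flat connection on $\mathcal H^j$. As $B$ is contractible, for $j<r$ we have $E_2^{i,j}=0$ if $i>0$, while evaluation identifies $E_2^{0,j}$ with $H^j(M_0,E)$. The edge map, which is restriction to $M_0$, is thus bijective in degrees less than $r$.
\end{proof}

\subsection{Comparison of cohomologies II}
For homogeneous bundles we can treat one degree at a time, following Bott \cite{Bo}. Let $E$ be $\Kf$-homogeneous. The holomorphic relative de Rham complex of $\Kf/\Vf_r\to M_-$, with coefficients in $E$, is
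\begin{equation*}
\mathcal E^\bullet=\big(\mathcal O(\Kf)\otimes\Lambda^\bullet\vt_n^*\otimes E_{p_0}\big)^{\Vf_0}.
\end{equation*}
Its sheaves resolve the inverse image of $\mathcal O(E)$. Since $\Kf/\Vf_r$ is Stein and the fibers are contractible, the pull-back $\mathcal E^\bullet\to\mathcal A^\bullet$ is a quasi-isomorphism. The tangential complex of $M_0$ is given by the same formula with $C^\infty(\Kf_0)$ in place of $\mathcal O(\Kf)$. Restriction to $M_0$ is restriction of the coefficients to $\Kf_0$.

\begin{thm}\label{comp2}
Let $M_0$ be $\nt$-reductive, of finite type and of $CR$ dimension $n$. Assume that each nonzero scalar Levi form has at least $q+1$ negative or at least $n-q+1$ positive eigenvalues. Then, for every homogeneous $E$, restriction $H^q(M_-,E)\to H^q(M_0,E)$ is an isomorphism of finite dimensional spaces. In particular, $H^{p,q}(M_-)\simeq H^{p,q}(M_0)$ for all $p$.
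\end{thm}
\begin{proof}
Use $\Kf_0$-invariant metrics. Restriction identifies $\mathcal E^j$ with the \emph{entire} vectors among the $L^2$ forms on $M_0$, those whose orbit maps extend holomorphically to $\Kf$. Bounded equivariant operators preserve entire vectors. By Corollary~\ref{hodge}, $P$ and $\db_{M_0}^*N$ are such operators in degree $q$. For closed $u\in\mathcal E^q$, the identity
\begin{equation*}
u=Pu+\db_{M_0}(\db_{M_0}^*Nu)
\end{equation*}
therefore holds within $\mathcal E^\bullet$. This proves injectivity. The harmonic forms are a finite dimensional representation of $\Kf_0$, so they are entire. This proves surjectivity.
\end{proof}

\subsection{Minimal orbits}
Let now $M_0$ be the closed orbit of a real form in a complex flag manifold $X$, with $M_0\neq X$. It is $\nt$-reductive, and $M_-$ is its Matsuki dual, the open $\Kf$-orbit \cite{AMN}. Let $c$ be the complex codimension of $\Sigma=X\setminus M_-$.

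\begin{cor}\label{minimal}
The group $H^{0,c-1}(M_0)$ is infinite dimensional. If $M_0$ has finite type and its nonzero Levi forms have at least $r$ negative eigenvalues, then $r<c$, and
\begin{equation*}
H^q(X,E)\simeq H^q(M_0,E)\quad\text{for }q<r
\end{equation*}
and every holomorphic vector bundle $E$ on $X$.
\end{cor}
\begin{proof}
The first nonzero algebraic local cohomology sheaf along $\Sigma$ is $\mathcal H^c_\Sigma(\mathcal O_X)$. It is a $\mathcal D$-module, and so is generated by its global sections \cite{BB}. If they formed a finite dimensional space, the sheaf would be $\mathcal O$-coherent, hence locally free, which its support forbids. Thus the algebraic group $H^{c-1}(M_-,\mathcal O)$ is infinite dimensional.

This group is computed by the algebraic relative de Rham complex of the affine variety $\Kf/\Vf_r$ over $M_-$. That complex is the $\Kf_0$-finite part of the tangential complex of $M_0$. Isotypic projections show that its cohomology injects into that of $M_0$. This proves the first claim, and then $r<c$ by Corollary~\ref{hodge}. Finally, $H^q(X,E)\simeq H^q(M_-,E)$ for $q\leq c-2$ by Scheja's theorem \cite{Sc}, and Theorem~\ref{comp1} applies.
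\end{proof}

\begin{exam}
Fix $s\geq2$ and positive integers $n_0,\hdots,n_s$ with sum $N$. Let $M_0$ be the manifold of orthogonal decompositions $\C^N=F_0\oplus\cdots\oplus F_s$ with $\dim F_i=n_i$. For $0\leq i<s$ set
\begin{equation*}
A_i=F_0\oplus\cdots\oplus F_i\ \ (i\text{ even}),\qquad B_i=F_{i+1}\oplus\cdots\oplus F_s\ \ (i\text{ odd}).
\end{equation*}
The flags $(A_i)$ and $(B_i)$ embed $M_0$ in a product $X$ of two flag manifolds. The image is the closed orbit of $\mathbf{SL}_N(\C)$, regarded as a real group acting by $(g,(g^*)^{-1})$.

The elements of $\vt_n$ are the sums $Z=Z_1+\cdots+Z_s$, where the block $Z_i$ joins $F_{i-1}$ and $F_i$ and goes from the odd index to the even one. Brackets of length $j$ yield the blocks joining $F_i$ and $F_{i+j}$. Hence $M_0$ has finite type, and brackets of length $s$ are needed. Computing $[Z,Z^*]$, we find that the scalar Levi forms are
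\begin{equation*}
\re\Big({\sum}_{i\text{ odd}}\operatorname{trace}(\xi_iZ_{i+1}Z_i^*)+{\sum}_{i\text{ even}}\operatorname{trace}(\xi_iZ_{i+1}^*Z_i)\Big),
\end{equation*}
where $0<i<s$ and the maps $\xi_i:F_{i+1}\to F_{i-1}$ are arbitrary. On the subspace where only $Z_i,Z_{i+1}$ are nonzero, this form has $n_i\operatorname{rank}\xi_i$ eigenvalues of each sign. So every nonzero Levi form has at least
\begin{equation*}
r=\min(n_1,\hdots,n_{s-1})
\end{equation*}
negative eigenvalues. For $s\geq3$, the covectors dual to the block joining $F_0$ and $F_s$ have zero Levi form. Then $M_0$ is not even $1$-pseudoconcave, and the finiteness theorems of \cite{HN96,MN} do not apply.

For $0<i<s$, consider the locus $\{A_{i-1}\cap B_i\neq0\}$ if $i$ is odd, and $\{A_i+B_{i-1}\neq\C^N\}$ if $i$ is even. It lies in $\Sigma$ and has codimension $n_i+1$. Together with Corollary~\ref{minimal}, this gives $c=r+1$, and therefore
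\begin{equation*}
H^{p,q}(M_0)\simeq H^{p,q}(X)\ \text{ for all $p$ and all $q<r$},\qquad\dim H^{0,r}(M_0)=\infty.
\end{equation*}
\end{exam}

\end{document}
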